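\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The second-order Bertrand theorem]{Einstein Scales and a Short Proof of the Second-Order Bertrand Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodwin, Gover and Kress recently classified the second-order maximally superintegrable Hamiltonians determined by a non-degenerate pair of Einstein scales on a conformally flat manifold. We give an elementary proof of their theorem, in every dimension $n\ge3$ and every signature, which does not prolong the Killing equation. Existence follows from two explicit formulae. Uniqueness follows by expanding one Poisson bracket in the radial momentum and applying the geodesic vector field of the level sets to the result.
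\end{abstract}
\maketitle

\section{Introduction}

A particle in a central field conserves its energy and its angular momentum, and for exceptional potentials it has further conserved quantities that are polynomial in the momenta. Let $M$ be a connected manifold of dimension $n\ge3$, and consider a Hamiltonian $\cH=g^{-1}(p,p)+V$ on $T^*M$, where $g$ is a metric of any signature. A \emph{constant of motion} is a function that Poisson commutes with $\cH$. Functions are \emph{functionally independent} if their differentials are linearly independent on an open dense set. One calls $\cH$ \emph{second-order maximally superintegrable} if it has $2n-1$ functionally independent constants of motion that are polynomials of degree at most two in $p$.

The basic examples are the oscillator $|p|^2+\lambda|q|^2$ and the Kepler system $|p|^2+\lambda/|q|$, which Bertrand \cite{Ber} singled out by the closure of their bounded orbits. Both occur in Evans' classification in three-dimensional Euclidean space \cite{Ev}. Their analogues in constant curvature, with the additional quadratic constants, are well known \cite{Hig,BH}, and the closed orbit theorem has been extended to spherically symmetric spaces \cite{Per,BEHR}.

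Goodwin, Gover and Kress \cite{GGK} placed these examples in a conformal setting. Let $\sigma,\tau$ be almost Einstein scales on a conformal manifold $(M,\boldsymbol c)$, with linearly independent parallel tractors $I,J$ (see Section \ref{Sec:Bcg}). On $M_\sigma=\{\sigma\ne0\}$ put
\begin{equation}\label{Eqn:H}
g=\sigma^{-2}\boldsymbol g,\qquad s=\tau/\sigma,\qquad \cH=g^{-1}(p,p)+V(s).
\end{equation}
Here $\boldsymbol g$ is the conformal metric, and $V$ is a smooth function on an open subset of $\R$ such that $V(s)$ is defined on a dense subset of $M$. We reprove the two main theorems of \cite{GGK}. The first supplies all but one of the required constants.

\begin{theorem}[{\cite[Theorem 1.1]{GGK}}]\label{Thm:A}
Let $(M,\boldsymbol c)$ be conformally flat and simply connected. There are $2n-3$ vector fields, Killing for both $g$ and $\tau^{-2}\boldsymbol g$, whose momenta together with $\cH$ are $2n-2$ functionally independent constants of motion.
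\end{theorem}

The second is the classification. Write $h$ for the tractor metric, let $\iota=h(I,I)$, $\kappa=h(I,J)$, $\jmath=h(J,J)$, and set
\begin{equation}\label{Eqn:Q}
Q=\iota s^2-2\kappa s+\jmath,\qquad \ell=\tfrac12Q'=\iota s-\kappa,\qquad
\delta=\ell^2-\iota Q=\kappa^2-\iota\jmath .
\end{equation}
The span of $I$ and $J$ is non-degenerate exactly when $\delta\neq0$. The oscillator and Kepler potentials are characterised by the vanishing of
\begin{equation}\label{Eqn:OK}
\cO=\ell V''+3\iota V'\qquad\text{and}\qquad \cK=QV''+3\ell V',
\end{equation}
respectively. Equations involving $V$ are imposed wherever $V$ is defined.

As in \cite[\S2.2]{GGK}, the coefficients of a constant of motion need only be smooth on an open dense subset of $M$. We call the constant \emph{regular} if its terms of positive degree in $p$ extend smoothly to $T^*M$. The constants in \cite{GGK} are represented by parallel tractors on $M$, and such constants are regular. We prove the classification both with and without this condition.

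\begin{theorem}[{cf.\ \cite[Theorem 1.2]{GGK}}]\label{Thm:B}
Let $(M,\boldsymbol c)$ be conformally flat and simply connected, and let $\delta\ne0$. Let $V=f^{-2}$, where $f\colon\R\to\R$ is smooth and $f(s)\neq0$ on a dense subset of $M$. Write $\cR=s(M_\sigma)$.
\begin{enumerate}
\item[(a)] $\cH$ is second-order maximally superintegrable with regular constants of motion if and only if either $\cO=0$ throughout $\cR$ or $\cK=0$ throughout $\cR$.
\item[(b)] $\cH$ is second-order maximally superintegrable if and only if this alternative holds on each connected component of $\cR$.
\end{enumerate}
\end{theorem}

The two criteria agree when $\cR$ is an interval. Section \ref{Sec:Calc} shows that they can differ otherwise. By rescaling $I$ and $J$ and adding a multiple of $I$ to $J$, one reaches one of the two normal forms in which the theorem is stated in \cite{GGK}. If $\iota=\jmath=0$ and $\kappa=1$, the equations $\cO=0$ and $\cK=0$, and their solutions on an interval, are
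\begin{align*}
V''&=0, & V&=as+b,\\
2sV''+3V'&=0, & V&=a|s|^{-1/2}+b.
\intertext{If $\kappa=0$ and $\iota,\jmath\in\{-1,1\}$, they are}
sV''+3V'&=0, & V&=as^{-2}+b,\\
(\iota\jmath s^2+1)V''+3\iota\jmath sV'&=0, & V&=as\,|\iota\jmath s^2+1|^{-1/2}+b.
\end{align*}

The proof in \cite{GGK} uses the BGG prolongation of the rank two conformal Killing equation, criteria for Killing scales from two other papers, Young diagram decompositions, a tractor test for functional independence, and hypersurface tractor calculus. We need only the standard tractor connection, and we treat the two normal forms together. The metric $g$ is locally a warped product with radial coordinate $s$. The term of a quadratic constant that is linear in the radial momentum satisfies two linear equations, one involving $V$ and one not. Applying the operator in the second equation to the first gives the classification.

Several ingredients have precedents. The warped product form goes back to Brinkmann \cite{Bri}. Killing tensors that respect a warped product splitting are described in \cite{RM}, and the three-block decomposition of a Killing tensor is a familiar device; see for example \cite{GG}. The closest work in method is that of Chanu, Degiovanni and Rastelli \cite{CDR}. They construct integrals of a prescribed form from powers of the Hamiltonian vector field of the fibre, and they test independence by the bracket with the fibre Hamiltonian. We use the same vector field and the same test, but start from an arbitrary quadratic constant. Our separation of the two potentials is analogous to the decomposition of integrals into angular modes on a surface of revolution, as in \cite{MS}. The constants of motion themselves are those of \cite{GGK}, written in a uniform way.

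Section \ref{Sec:Bcg} fixes conventions, and Section \ref{Sec:Ein} proves Theorem \ref{Thm:A}. Section \ref{Sec:CM} derives the equations for a quadratic constant. The two directions of Theorem \ref{Thm:B} are proved in Sections \ref{Sec:Ex} and \ref{Sec:Uni}, and Section \ref{Sec:Calc} contains examples.

\section{Background}\label{Sec:Bcg}

\subsection{Equations of Motion}
We use the bracket $\{F,G\}=\sum_i(\partial_{p_i}F\,\partial_{q_i}G-\partial_{q_i}F\,\partial_{p_i}G)$ and write
\[
\langle\cdot,\cdot\rangle=g^{-1},\qquad T=\langle p,p\rangle,\qquad \dot F=\tfrac12\{\cH,F\}.
\]
The flow of $\frac12\cH$ is given by $\dot q=p^\sharp$ and $\nabla_{\dot q}\,p=-\frac12V'ds$. So, for a function $\phi$ on $M_\sigma$,
\begin{equation}\label{Eqn:Newton}
\dot\phi=\langle d\phi,p\rangle,\qquad
\ddot\phi=(\nabla d\phi)(p^\sharp,p^\sharp)-\tfrac12V'\langle d\phi,ds\rangle,\qquad
\dot T=-V'\dot s .
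\end{equation}
Since $\cH$ is even in $p$, the even and odd parts of a constant of motion are separately conserved. A \emph{quadratic constant} will mean an even one of degree at most two.

\subsection{Conformal Tractors}
We recall the following from \cite{BEG,CG}. A metric $g\in\boldsymbol c$, with Schouten tensor $\mathsf P$, trivialises the density bundles and identifies a standard tractor with a triple $E=(x,\mu,\rho)$, where $x,\rho$ are functions and $\mu$ is a one-form. The conformally invariant tractor metric and connection are
\begin{equation}\label{Eqn:Tr}
\begin{aligned}
h(E,E)&=2x\rho+\langle\mu,\mu\rangle,\\
\nabla E&=\big(dx-\mu,\ \nabla\mu+x\mathsf P+\rho g,\ d\rho-\mathsf P(\mu^\sharp,\cdot)\big).
\end{aligned}
\end{equation}
The connection preserves $h$, and it is flat if $\boldsymbol c$ is conformally flat. If $M$ is also simply connected, the parallel tractors therefore form an $(n+2)$-dimensional space on which $h$ is non-degenerate.

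The top slot $x$ represents a density of weight one. An \emph{almost Einstein scale} is the top slot of a non-zero parallel tractor. Its zero set is nowhere dense: if $x$ vanishes on an open set, then so do $\mu$ and $\rho$ by \eqref{Eqn:Tr}, and hence $E=0$ on $M$.

\section{Einstein Scales}\label{Sec:Ein}

We work on $M_\sigma$ with the metric in \eqref{Eqn:H} and trivialise densities by $\sigma$. Where $\sigma<0$ this changes the sign of every triple, which does not affect \eqref{Eqn:Tr}. The top slots of $I$ and $J$ are then $1$ and $s$. For every $a\in\R$ the function $s-a$ is the top slot of $J-aI\ne0$, so $s$ is not constant on any non-empty open set.

\begin{lemma}\label{Lem:Hess}
Let $E,\tilde E$ be parallel tractors with top slots $x,\tilde x$. Then
\[
\nabla dx=\big(\iota x-h(E,I)\big)g,\qquad
\langle dx,d\tilde x\rangle=h(E-xI,\tilde E-\tilde xI).
\]
If $h(E,I)=0$, and $x$ and $dx$ both vanish at some point, then $E=0$.
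\end{lemma}

\begin{proof}
By \eqref{Eqn:Tr}, $I=(1,0,\iota/2)$ and $\mathsf P=-\frac\iota2g$. Hence $E=(x,dx,\rho)$ with $\rho=h(E,I)-\frac\iota2x$. This gives the last assertion, and $\nabla dx=-x\mathsf P-\rho g$ gives the first formula. The second holds because $E-xI$ has top slot $0$ and middle slot $dx$.
\end{proof}

In particular, if $x$ is the top slot of a parallel tractor orthogonal to $I$ and $J$, then
\begin{equation}\label{Eqn:sx}
\nabla ds=\ell g,\qquad \langle ds,ds\rangle=Q,\qquad
\nabla dx=\iota xg,\qquad \langle dx,ds\rangle=\ell x .
\end{equation}
Substituting in \eqref{Eqn:Newton} gives
\begin{equation}\label{Eqn:ddot}
\ddot s=\ell T-\tfrac12QV',\qquad \ddot x=\big(\iota T-\tfrac12\ell V'\big)x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
The parallel tractors orthogonal to $I$ and $J$ form a space of dimension $n$. Let $x_1,\dots,x_n$ be the top slots of a basis, and put
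\[
k^{ij}=(x_i\,dx_j-x_j\,dx_i)^\sharp,\qquad L^{ij}=p(k^{ij})=x_i\dot x_j-x_j\dot x_i .
\]
By \eqref{Eqn:sx}, $k^{ij}$ is Killing for $g$ and annihilates $s$. It is therefore also Killing for $\tau^{-2}\boldsymbol g=s^{-2}g$, and $L^{ij}$ is a constant of motion. We claim that the $2n-2$ functions
\begin{equation}\label{Eqn:List}
\cH,\qquad L^{ni}\quad(1\le i<n),\qquad L^{1j}\quad(1<j<n)
\end{equation}
are functionally independent.

Where $x_n\ne0$, let $y_i=x_i/x_n$ for $i<n$. If $\sum a_i\,dy_i=0$ at a point $q$, then $\sum a_i(x_i-y_i(q)x_n)$ vanishes at $q$ together with its differential, so all $a_i$ are zero by Lemma \ref{Lem:Hess}. Thus the $dy_i$ are linearly independent. They are orthogonal to $ds$ by \eqref{Eqn:sx}.

The derivatives with respect to $p$ of $L^{ni}=x_n^2\dot y_i$ and $\cH$ are $x_n^2(dy_i)^\sharp$ and $2p^\sharp$. These are linearly independent where $\dot s=\langle ds,p\rangle\neq0$. At such points the $2n-1$ functions $y_i$, $L^{ni}$, $\cH$ therefore have independent differentials. Finally,
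\[
L^{1j}=y_1L^{nj}-y_jL^{n1},
\]
so where $L^{n1}\ne0$ we may replace $y_j$ by $L^{1j}$ for $1<j<n$. The conditions $x_n\ne0$, $\dot s\ne0$ and $L^{n1}\ne0$ define an open dense set, which proves the claim.
\end{proof}

\section{Quadratic Constants of Motion}\label{Sec:CM}

From now on $\delta\ne0$. Since $\ell^2-\iota Q=\delta$, the polynomials $\ell$ and $Q$ are non-zero and have only simple roots. In this section we work on the open dense set where $\ell Q\neq0$ and $V(s)$ is defined.

Transport coordinates $z$ on a level set of $s$ along the flow of $(ds)^\sharp/Q$. This gives local coordinates $(s,z)$ in which $g=ds^2/Q+\gamma_s$, where $\gamma_s$ is the metric of the level set. The equation $\nabla ds=\ell g$ gives $\partial_s\gamma_s=(Q'/Q)\gamma_s$, so $\gamma_s=Q\gamma$ with $\gamma$ independent of $s$. Let $(\xi,\eta)$ be the momenta conjugate to $(s,z)$. Then
\begin{equation}\label{Eqn:Warp}
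\cH=Q\xi^2+U,\qquad U=\frac LQ+V,\qquad L=\gamma^{-1}(\eta,\eta).
\end{equation}
The functions $\xi=\dot s/Q$ and $L=QT-\dot s^2$ do not depend on the choice of $z$. Define
\[
D=\tfrac12\{L,\cdot\},
\]
the geodesic vector field of $\gamma$. It commutes with $\partial_s$, annihilates $s$, $\xi$, $L$ and $\cH$, raises the degree in $\eta$ by one, and is non-zero wherever $\eta\ne0$. With a prime denoting $\partial_s$, we have
\begin{equation}\label{Eqn:Flow}
\dot F=Q\xi F'-\big(\ell\xi^2+\tfrac12U'\big)\partial_\xi F+Q^{-1}DF .
\end{equation}

Every quadratic constant can be written uniquely as
\begin{equation}\label{Eqn:F}
F=AQ\xi^2+B\xi+C,
\end{equation}
where $A$ is a function of position, $B$ is a linear form in $\eta$, and $C$ is independent of $\xi$. Both $B$ and $DA$ are linear in the momenta, so we may regard them as vector fields and speak of their vanishing at a point of $M$.

\begin{lemma}\label{Lem:Key}
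If \eqref{Eqn:F} is a quadratic constant, then
\begin{gather}
A'=0,\qquad DA=\ell B-QB',\label{Eqn:K1}\\
BV''+3B'V'=0,\label{Eqn:K2}\\
(D^2+\delta L)B=-3\ell L\,DA.\label{Eqn:K3}
\end{gather}
Over any open subset of $M$, $DF$ vanishes identically if and only if $B$ does.
\end{lemma}

\begin{proof}
Substitute \eqref{Eqn:F} in \eqref{Eqn:Flow}. The coefficients of $\xi^3$ and $\xi^2$ give \eqref{Eqn:K1}, and those of $\xi$ and $1$ give
\begin{equation}\label{Eqn:C}
C'=AU'-Q^{-2}DB,\qquad DC=\tfrac12QBU'.
\end{equation}
Since $(DC)'=D(C')$, we have $\frac12(QBU')'=U'DA-Q^{-2}D^2B$. By \eqref{Eqn:K1} this is
\[
2D^2B+Q^3\,(BU''+3B'U')=0 .
\]
The part of degree one in $\eta$ is \eqref{Eqn:K2}. As $(1/Q)'=-2\ell/Q^2$ and $(1/Q)''=(8\ell^2-2\iota Q)/Q^3$, the part of degree three is
\[
D^2B=-L\big((4\ell^2-\iota Q)B-3\ell QB'\big)=-L(\delta B+3\ell\,DA),
\]
which is \eqref{Eqn:K3}.

If $B=0$, then $DA=DC=0$ by \eqref{Eqn:K1} and \eqref{Eqn:C}, so $DF=0$. If $DF=0$, then $DA=DB=0$, so $\delta LB=0$ by \eqref{Eqn:K3}, and $B=0$.
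\end{proof}

Equation \eqref{Eqn:K2} is a component of the classical Bertrand--Darboux condition, simplified by means of \eqref{Eqn:K1}.

\section{Existence}\label{Sec:Ex}

Let $(M,\boldsymbol c)$ be conformally flat and simply connected. Since $\delta\ne0$, we can take the basis in the proof of Theorem \ref{Thm:A} to be orthonormal. Put $x=x_1$ and
\begin{equation}\label{Eqn:Extra}
F_\cO=(\ell\dot x-\iota x\dot s)^2+\tfrac12\delta\ell V'x^2,\qquad
F_\cK=\dot x\dot s-\ell xT+\tfrac12QV'x .
\end{equation}

\begin{theorem}\label{Thm:Ex}
Over an open subset of $M_\sigma$ on which $\cO(s)=0$, the function $F_\cO$ and the functions \eqref{Eqn:List} are $2n-1$ functionally independent constants of motion. The same holds with $\cK$ in place of $\cO$. The terms of positive degree in all of these functions extend smoothly to $T^*M$.
\end{theorem}

\begin{proof}
By \eqref{Eqn:ddot} and $\dot T=-V'\dot s$,
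\[
(\ell\dot x-\iota x\dot s)^{\textstyle\cdot}=-\tfrac12\delta V'x,\qquad
(\dot x\dot s-\ell xT)^{\textstyle\cdot}=\tfrac12V'(\ell x\dot s-Q\dot x).
\]
When we differentiate \eqref{Eqn:Extra}, the terms containing $\dot x$ therefore cancel, leaving
\[
\dot F_\cO=\tfrac12\delta x^2\dot s\,\cO,\qquad \dot F_\cK=\tfrac12x\dot s\,\cK .
\]
This proves conservation.

The flow of $k^{ij}$ preserves $g$ and $s$, and hence $L=QT-\dot s^2$. So $D$ annihilates every function in \eqref{Eqn:List}, and independence follows if the additional constant $F$ has $DF\neq0$ on a dense set. As $DF$ is polynomial in the momenta, Lemma \ref{Lem:Key} reduces this to showing that $B\ne0$ on a dense set. We have $Qx'=\langle dx,ds\rangle=\ell x$, so \eqref{Eqn:Flow} gives $\dot x=\ell x\xi+Q^{-1}Dx$. Together with $\dot s=Q\xi$ and $T=Q\xi^2+L/Q$, this shows that the coefficients of $\xi$ in \eqref{Eqn:Extra} are
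\[
B_\cO=2\delta\ell Q^{-1}x\,Dx,\qquad B_\cK=Dx .
\]
By Lemma \ref{Lem:Hess}, $\langle dx_1,dx_2\rangle=\iota x_1x_2$ and $\langle dx_1,dx_1\rangle=\pm1+\iota x_1^2$, so $k^{12}(x)=\mp x_2$. Since $k^{12}$ is tangent to the level sets of $s$, it follows that $Dx\ne0$ wherever $x_2\ne0$. Thus $B_\cO$ and $B_\cK$ are non-zero on the dense set where $\ell Qx_1x_2\ne0$.

Finally, each of $1,s,\ell,x_1,\dots,x_n$ is the quotient by $\sigma$ of a smooth density of weight one on $M$. For two such quotients $\phi=\alpha/\sigma$ and $\psi=\beta/\sigma$,
\[
\phi\dot\psi-\psi\dot\phi=\boldsymbol g^{-1}(\alpha\nabla\beta-\beta\nabla\alpha,\,p),\qquad
\phi\psi T=\alpha\beta\,\boldsymbol g^{-1}(p,p),
\]
where $\nabla$ may be taken from any metric in $\boldsymbol c$. Hence $T$, $L^{ij}$, $\dot x$, $\dot s$, $\ell\dot x-\iota x\dot s$ and $\ell xT$ are smooth on $T^*M$.
\end{proof}

This proves sufficiency in Theorem \ref{Thm:B}(a). It also proves sufficiency in (b), since we can choose between $F_\cO$ and $F_\cK$ separately on each component of $M_\sigma$.

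\section{Uniqueness}\label{Sec:Uni}

We first prove the pointwise form of the classification, which does not require conformal flatness.

\begin{theorem}\label{Thm:Uni}
Every quadratic constant \eqref{Eqn:F} satisfies
\begin{equation}\label{Eqn:Dich}
\cO\,DA=0,\qquad \cK B=3V'DA .
\end{equation}
If $\cH$ is second-order maximally superintegrable, then the points at which some quadratic constant has $B\ne0$ are dense in $M$, and $\cO\cK=0$ on $\cR$. If the $2n-1$ given constants are regular, then these quadratic constants can be taken to be regular.
\end{theorem}

\begin{proof}
The operator $D^2+\delta L$ commutes with $\partial_s$ and with multiplication by functions of $s$. Applying it to \eqref{Eqn:K2}, and using \eqref{Eqn:K3} and $(DA)'=0$, gives
\[
-3L\,(\ell V''+3\iota V')\,DA=0 .
\]
This is the first identity. The second is \eqref{Eqn:K2} multiplied by $Q$, with $QB'=\ell B-DA$. Together they give $\cO\cK B=0$.

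Let $F_1,\dots,F_{2n-1}$ be functionally independent constants of degree at most two. Their even parts and the squares of their odd parts are quadratic constants, which are regular if the $F_i$ are. Suppose that all of these have $B=0$ on a non-empty open set. By Lemma \ref{Lem:Key}, $D$ annihilates them there, and so it annihilates each $F_i$. The Hamiltonian vector field also annihilates each $F_i$. These two vector fields are linearly independent where $\xi\neq0$ and $\eta\ne0$, because there $D\ne0$ and $Ds=0\ne\dot s$. At such points the $dF_i$ span at most $2n-2$ dimensions, a contradiction. This proves the density assertion, and $\cO\cK=0$ on $\cR$ follows by continuity.
\end{proof}

It remains to show that $V$ cannot switch from one equation to the other. For $V=f^{-2}$, put $v=3(f')^2-ff''$. The functions
\[
\tilde\cO=\tfrac12f^4\cO=\ell v-3\iota ff',\qquad
\tilde\cK=\tfrac12f^4\cK=Qv-3\ell ff'
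\]
are smooth across the zeros of $f$. Up to sign, they are the expressions in \cite[Theorem 8.3]{GGK}.

\begin{lemma}\label{Lem:Int}
If $\tilde\cO\tilde\cK=0$ on an open interval $S$, then one factor vanishes throughout $S$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant on $S$. Let $S_0$ be a component of $S\cap\{f'\ne0\}$. Since $\delta\ne0$, a common zero of $\tilde\cO$ and $\tilde\cK$ satisfies $v=ff'=0$, and hence $f'=0$. The two zero sets thus partition $S_0$ into relatively closed sets, so one factor vanishes on all of $S_0$.

Suppose that $S_0$ has an endpoint $a\in S$, so that $f'(a)=0$. As $f$ is strictly monotone on $S_0$, none of $f,\ell,Q$ vanishes on $S_0$ near $a$. Integrating $\cO=0$ or $\cK=0$ there gives
\[
|V'|=\lambda|\ell|^{-3}\qquad\text{or}\qquad |V'|=\lambda|Q|^{-3/2},\qquad \lambda>0 .
\]
The roots of $\ell$ and $Q$ are simple. So, as $s\to a$ in $S_0$, $|V'|$ stays bounded away from zero and $V=O(|s-a|^{-2})$. If $f(a)\ne0$, then $V'(a)=0$, contradicting the first bound. If $f(a)=0$, then $f=O(|s-a|^2)$, contradicting the second. Hence $S_0=S$.
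\end{proof}

To pass between different components of $\cR$ we use the fact that trace-free conformal Killing tensors of flat space are polynomial; see for example \cite{CGH}. We include a proof by the standard Nullstellensatz argument for constant coefficient systems (cf.\ \cite{Smi}).

\begin{lemma}\label{Lem:Reg}
Let $(M,\boldsymbol c)$ be conformally flat and let $F$ be a regular quadratic constant. Then each of $B$ and $DA$ either vanishes identically or is non-zero on a dense subset of $M$.
\end{lemma}

\begin{proof}
Since $M$ is connected, it suffices to show that $B$ and $DA$ are rational in every connected conformally flat chart. In such a chart $T=\sigma^2|p|^2$, and $\sigma,\tau$ are polynomials by \eqref{Eqn:Tr} with $\mathsf P=0$. If $r$ is the part of $F$ of degree two, then
\[
B=\partial_\xi r-\xi\,\partial_\xi^2r,\qquad DA=\ell B-\{\dot s,B\},\qquad\text{where }\partial_\xi=\{\cdot,s\}.
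\]
The expression for $B$ is unchanged by adding a functional multiple of $T$ to $r$. It is therefore enough to show that the class $k$ of $r$ in the graded ring $\Lambda=\mathbb C[p]/(|p|^2)$ depends polynomially on $q$.

The cubic part of $\dot F=0$ is $\{T,r\}=0$. It gives $\sum_ap^a\partial_{q_a}k=0$ on a dense set, and by regularity on the whole chart. As $n\ge3$, the ring $\Lambda$ is an integral domain. So multiplication by $\sum_ap^a\zeta_a$ is an injective map $\Lambda_2\to\Lambda_3$ for every non-zero $\zeta\in\mathbb C^n$. By the Nullstellensatz, the ideal generated by the maximal minors of this map contains all monomials in $\zeta$ of sufficiently high degree. By Cramer's rule each minor, with $\zeta$ replaced by $\partial_q$, annihilates $k$. Hence all sufficiently high derivatives of $k$ vanish.
\end{proof}

\begin{corollary}
The conditions in Theorem \ref{Thm:B}(a) and (b) are necessary.
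\end{corollary}

\begin{proof}
For (b), Theorem \ref{Thm:Uni} shows that $(\tilde\cO\tilde\cK)(s)$ vanishes on the dense subset of $M_\sigma$ where $f(s)\neq0$. So $\tilde\cO\tilde\cK=0$ on $\cR$. Each component of $\cR$ is an interval with non-empty interior. Apply Lemma \ref{Lem:Int} to this interior, and use continuity at the endpoints.

For (a), Theorem \ref{Thm:Uni} provides a regular quadratic constant with $B\not\equiv0$. If $DA\not\equiv0$, then \eqref{Eqn:Dich} and Lemma \ref{Lem:Reg} give $\cO(s)=0$ on a dense subset of $M$. If $DA\equiv0$, they give $\cK(s)=0$ on a dense subset of $M$. By continuity, $\tilde\cO$ or $\tilde\cK$ vanishes throughout $\cR$.
\end{proof}

This completes the proof of Theorem \ref{Thm:B}.

\section{Calculations}\label{Sec:Calc}

\subsection{Flat Model}
On Euclidean $\R^n$ take $\sigma=1$, $\tau=-\frac12|q|^2$ and $x=q_1$. Then $\ell=-1$, $Q=|q|^2$ and $\delta=1$. For $V=\lambda|q|^2$ and $V=\lambda/|q|$, respectively, \eqref{Eqn:Extra} gives
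\[
F_\cO=p_1^2+\lambda q_1^2,\qquad
F_\cK=q_1|p|^2-(q\cdot p)\,p_1+\frac{\lambda q_1}{2|q|}.
\]
These are the energy of one mode of the oscillator and a component of the Laplace--Runge--Lenz vector.

\subsection{A Disconnected Range}
Let $M=\{q\in\R^n:q_2>|q_1|\}$ with the Euclidean conformal structure, and take $\sigma=q_1$ and $\tau=q_2$. Then $\iota=\jmath=1$, $\kappa=0$ and $\cR=\{|s|>1\}$. Choose a smooth positive $f$ for which
\[
V=s^{-2}\quad(s\le-1),\qquad V=\frac{s}{\sqrt{1+s^2}}\quad(s\ge1).
\]
By Theorem \ref{Thm:B}(b), $\cH$ is second-order maximally superintegrable. However, $\cO=0$ and $\cK=0$ have no common non-constant solution, so neither equation holds on all of $\cR$. The regularity condition in Theorem \ref{Thm:B}(a) therefore cannot be omitted.

\end{document}
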